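\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\quad}{\qquad$\Box$\par\medskip}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{The Herzog--Sch\"onheim conjecture for\\ normal blocks and their soluble extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Herzog--Sch\"onheim conjecture is equivalent to the assertion that the
domain of a finite transitive group cannot be partitioned into two or more
blocks of imprimitivity of different sizes. We prove this, in every transitive
group, for blocks which are orbits of normal subgroups, and more generally for
blocks whose block systems commute with all others. For such blocks we obtain
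the multiplicity bound conjectured by Burshtein for the integers. We then show
that two sizes must still coincide if the hypothesis holds only modulo a
soluble normal subgroup. The resulting theorem contains both Menon's theorem on
soluble groups and Sun's theorem on subnormal subgroups, applies to uniform
covers as well as partitions, and places no restriction on composition factors.
We do not settle the conjecture for arbitrary blocks.
\end{abstract}

\section{Introduction}

Mirsky and Newman, and independently Davenport and Rado, showed that the
integers cannot be partitioned into finitely many (at least two) arithmetic
progressions with distinct differences. In 1974, Herzog and
Sch\"onheim~\cite{hs} conjectured that, in the same way, no group can be
partitioned into finitely many cosets of proper subgroups with distinct
indices.

The conjecture has been approached in two ways.
\begin{itemize}
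\item One can restrict the group. Berger, Felzenbaum and Fraenkel dealt with
nilpotent and pyramidal groups~\cite{bff1,bff2}, and Menon~\cite{menon} has
recently proved the conjecture for all soluble groups. It is also known for
groups of order less than $1440$~\cite{ms}, for simple and symmetric
groups~\cite{gm}, and for almost simple groups~\cite{as}.
\item One can allow any group, and restrict the subgroups. Sun~\cite{sun}
proved the conjecture when the subgroups are subnormal, and Akman and
Sissokho~\cite{aks} when there are at most seven different subgroups.
\end{itemize}
Our purpose is to extend the theorems of Menon and Sun simultaneously.

Like Sun, we work with \emph{uniform covers}. These are finite lists of
non-empty subsets of a set $\Omega$ such that every point lies in the same
number of members of the list. Such a cover is \emph{non-trivial} if some
member is a proper subset. If $\Omega$ is finite, the \emph{index} of a
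non-empty subset $B$ is $|\Omega|/|B|$.

Let $G$ be transitive on the finite set $\Omega$, acting on the left, and take
$\alpha\in\Omega$. Under the map $g\mapsto g\alpha$, blocks of imprimitivity
correspond to left cosets of subgroups containing $G_\alpha$, and $G$-invariant
partitions correspond to the subgroups themselves. Two partitions
\emph{commute} if their equivalence relations commute under composition. For
the partitions corresponding to $H$ and $Y$, this happens precisely when $H$
and $Y$ \emph{permute}, that is, $HY=YH$.

We call a block \emph{normal} if it is an orbit of a normal subgroup of $G$,
and \emph{permutable} if its block system commutes with every $G$-invariant
partition.

\begin{prop}\label{p:normal}
A normal block is permutable.
\end{prop}

\begin{proof}
The orbit partition of a normal subgroup $N$ corresponds to $NG_\alpha$. If
$Y\ge G_\alpha$, then $(NG_\alpha)Y=NY=YN=Y(NG_\alpha)$.
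\end{proof}

The subgroup $NG_\alpha$ need not be subnormal, so Sun's theorem does not cover
normal blocks. Our first result does.

\begin{thm}\label{t:blocks}
Suppose that the domain of a finite transitive group has a non-trivial uniform
cover by permutable blocks. Let $\pi$ be the set of primes dividing at least one
of their indices, and $p$ the largest member of $\pi$. Then some index divisible
by $p$ occurs more than
\[p\prod_{q\in\pi}\Bigl(1-\frac1q\Bigr)\]
times. In particular, it occurs at least $\min\pi$ times.
\end{thm}

For partitions of the integers, this is the bound conjectured by
Burshtein~\cite{burshtein} and proved by Simpson~\cite{simpson}. Our main
theorem shows that, to obtain a repeated index, we need the hypothesis only
modulo a soluble normal subgroup.

\begin{thm}\label{t:main}
Let $g_1H_1,\ldots,g_kH_k$ be a non-trivial uniform cover of a group $G$, where
$H_i$ is a subgroup of finite index $n_i$. Let $p$ be the largest prime dividing
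$n_1\cdots n_k$. Suppose that one of the following holds:
\begin{enumerate}
\item there are a soluble normal subgroup $R$ and a subgroup $K\ge R$ such that
each $H_iR$ contains $K$ and permutes with every subgroup containing $K$ (for
example, $H_iR=N_iK$ with $N_i$ normal in $G$);
\item there is a soluble normal subgroup $R$ such that each $H_iR$ is subnormal
in $G$;
\item for each $i$ with $p\nmid n_i$, the group induced by $G$ on the cosets of
$H_i$ is soluble.
\end{enumerate}
Then $n_i=n_j>1$ for some $i\ne j$. Moreover, some index occurs at least
$cp/(\log p)^3$ times, where $c>0$ is an absolute constant.
\end{thm}

In a partition the indices are automatically finite~\cite{kz}. So the case
$R=G$ includes Menon's theorem, while case (b) with $R=1$ gives Sun's theorem
that the indices of subnormal subgroups in a non-trivial uniform cover cannot
be distinct. The general conjecture remains open, and Theorem~\ref{t:main} is
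a partial solution of it.

The plan of comparing a sum of reciprocals of indices with the density of their
multiples is due to Berger, Felzenbaum and Fraenkel, and was developed by Sun.
Menon introduced the use of the subgroup generated by the $p$-elements, together
with the fixed point argument of Lemma~\ref{l:fixed}; we also quote one
numerical estimate from his paper. To these ideas we add a form of the density
comparison which is valid cell by cell, along chains of subgroups which need
not be subnormal, and the construction of suitable chains. The Classification
of Finite Simple Groups is not used.

Section~\ref{s:chains} contains the density comparison. In
Section~\ref{s:types} we apply it to covers of various types and prove the two
theorems. The last section explains why the argument does not extend to
arbitrary cosets.

\section{Adapted chains}\label{s:chains}

\subsection{Sets of multiples}

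For a finite set $D$ of positive integers, let $\delta(D)$ be the density of the
set of positive integers divisible by some member of $D$; thus
$\delta(\emptyset)=0$. For a finite set $\pi$ of primes, put
\[Z_\pi=\prod_{q\in\pi}\frac q{q-1}.\]
This is the sum of the reciprocals of the \emph{$\pi$-numbers}, the positive
integers all of whose prime divisors lie in $\pi$.

\begin{lemma}\label{l:density}
\begin{enumerate}
\item If $D$ consists of $\pi$-numbers, then the sum of the reciprocals of all
$\pi$-numbers divisible by a member of $D$ is $Z_\pi\delta(D)$.
\item For a positive integer $e$ and finite sets $D_0,D_1,\ldots,D_e$,
\[\delta(D_0\cup eD_1\cup\cdots\cup eD_e)\le
\frac1e\sum_{s=1}^e\delta(D_0\cup D_s).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\emptyset\ne E\subseteq D$, the common multiples of $E$ have density
$1/\mathrm{lcm}(E)$, and the $\pi$-numbers among them have reciprocal sum
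$Z_\pi/\mathrm{lcm}(E)$. Now use inclusion and exclusion.

(b) Suppose that an integer is divisible by a member of $eD_s$ but by no member
of $D_0$. Then it has the form $ex$, where $x$ is divisible by a member of $D_s$
but by no member of $D_0$. So these integers have density at most
$(\delta(D_0\cup D_s)-\delta(D_0))/e$. Sum over $s$ and add $\delta(D_0)$.
\end{proof}

\subsection{Local indices}

A partition $\Sigma$ of a finite set is \emph{uniform} if its parts, which we
call \emph{cells}, all have the same size. We write $|\Sigma|$ for the number of
cells.

Let $B_1,\ldots,B_k$ be non-empty subsets of the finite set $\Omega$, with
indices $n_1,\ldots,n_k$. Let $\Sigma_0=\{\Omega\},\Sigma_1,\ldots,\Sigma_t$ be
uniform partitions, each refining its predecessor. We say that this chain is
\emph{adapted} to $B_1,\ldots,B_k$ if the following hold for each $i$.
\begin{itemize}
\item For $0\le j\le t$, the number $|C|/|B_i\cap C|$ is an integer, and is the
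same for all cells $C$ of $\Sigma_j$ which meet $B_i$. We call it the
\emph{local index} of $B_i$ at level $j$.
\item For $1\le j\le t$ and each cell $C$ of $\Sigma_{j-1}$ meeting $B_i$, the
set $B_i\cap C$ either lies in one cell of $\Sigma_j$, or meets all the cells of
$\Sigma_j$ inside $C$ in equally many points.
\end{itemize}

Write $\Sigma=\Sigma_t$, and let $\ell_i$ be the local index of $B_i$ at level
$t$. On passing from level $j-1$ to level $j$, the local index is divided by
$|\Sigma_j|/|\Sigma_{j-1}|$ under the first alternative, and is unchanged under
the second. Hence
\begin{equation}\label{e:divide}
\ell_i\hbox{ divides }n_i,\qquad n_i/\ell_i\hbox{ divides }|\Sigma|.
\end{equation}

Given $J\subseteq\{1,\ldots,k\}$ and a cell $C$ at any level, let $D_J(C)$ be
the set of local indices, at that level, of those $B_i$ with $i\in J$ which meet
$C$. In particular, $D_J(\Omega)=\{n_i:i\in J\}$.

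\begin{lemma}\label{l:average}
For an adapted chain and any $J$,
\[\delta(\{n_i:i\in J\})\le\frac1{|\Sigma|}\sum_{C\in\Sigma}\delta(D_J(C)).\]
\end{lemma}

\begin{proof}
Let $C\in\Sigma_{j-1}$ be the union of the cells $C_1,\ldots,C_e$ of $\Sigma_j$;
we may assume that $e>1$. Consider the sets $B_i$ with $i\in J$ which meet $C$.
Let $D_0$ consist of the local indices of those which are spread equally over
$C_1,\ldots,C_e$. For $1\le s\le e$, let $D_s$ consist of the local indices at
level $j$ of those with $B_i\cap C\subseteq C_s$. Then
\[D_J(C)=D_0\cup eD_1\cup\cdots\cup eD_e,\qquad D_J(C_s)=D_0\cup D_s.\]
By Lemma~\ref{l:density}(b), $\delta(D_J(C))$ is at most the average of the
numbers $\delta(D_J(C_s))$. The result follows by induction on the level.
\end{proof}

For a uniform cover, this allows us to locate a single cell in which the local
indices have many multiples.

\begin{prop}\label{p:cell}
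Let $B_1,\ldots,B_k$ be a uniform cover of $\Omega$ whose indices are
$\pi$-numbers, and take an adapted chain ending in $\Sigma$. Suppose that
$J=\{i:\ell_i>1\}$ is non-empty, and let $\mu$ be the largest number of times
that a value occurs among the $n_i$ with $i\in J$. Then there are a cell
$C\in\Sigma$ and a positive integer $m_C$ such that the sets $B_i$ with $i\in J$
cover each point of $C$ exactly $m_C$ times, and
\[m_C<\mu Z_\pi\,\delta(D_J(C)).\]
\end{prop}

\begin{proof}
If $i\notin J$, then $B_i$ is a union of cells of $\Sigma$. So, for every cell
$C$, the sets $B_i$ with $i\in J$ cover all points of $C$ the same number
$m_C\ge0$ of times. Counting points, and then using Lemmas~\ref{l:density}(a)
and~\ref{l:average}, we obtain
\[\frac1{|\Sigma|}\sum_{C\in\Sigma}m_C=\sum_{i\in J}\frac1{n_i}
<\mu Z_\pi\,\delta(\{n_i:i\in J\})
\le\frac1{|\Sigma|}\sum_{C\in\Sigma}\mu Z_\pi\,\delta(D_J(C)).\]
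The first inequality is strict because $J$ is finite, whereas infinitely many
$\pi$-numbers are divisible by some $n_i$ with $i\in J$. So some cell satisfies
the stated inequality. For this cell $D_J(C)$ is non-empty, whence $m_C\ge1$.
\end{proof}

\section{Covers of specific types}\label{s:types}

To use Proposition~\ref{p:cell}, we need a chain for which the local indices
other than $1$ have few multiples. We obtain one by descending as far as
possible while keeping the number of cells prime to $p$.

\subsection{Commuting partitions}

No group is needed for the first application. We use $\wedge$ for the coarsest
common refinement of two partitions and $\vee$ for the finest common
coarsening. The join of two commuting partitions is given by the composition of
their equivalence relations.

\begin{thm}\label{t:lattice}
Let $\mathcal L$ be a set of uniform partitions of the finite set $\Omega$ which
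contains $\{\Omega\}$ and is closed under $\wedge$ and $\vee$. Let
$B_1,\ldots,B_k$ be a non-trivial uniform cover of $\Omega$, where $B_i$ is a
cell of a partition $\Pi_i\in\mathcal L$ commuting with every member of
$\mathcal L$. Then the conclusion of Theorem~\ref{t:blocks} holds.
\end{thm}

\begin{proof}
Among the members of $\mathcal L$ whose number of cells is prime to $p$, choose
$\Sigma$ with as many cells as possible. Take an unrefinable chain
$\Sigma_0=\{\Omega\},\ldots,\Sigma_t=\Sigma$ in $\mathcal L$. We claim that it
is adapted. The first condition holds, with local index
$|\Pi_i\wedge\Sigma_j|/|\Sigma_j|$, since $\Pi_i\wedge\Sigma_j$ is uniform.

For the second, put $\Pi=\Pi_i\wedge\Sigma_{j-1}$, and regard partitions as
relations. Suppose that $\alpha\,\Pi\,\beta\,\Sigma_j\,\gamma$. Since $\Pi_i$
commutes with $\Sigma_j$, there is a point $\beta'$ with
$\alpha\,\Sigma_j\,\beta'\,\Pi_i\,\gamma$. All four points lie in one cell of
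$\Sigma_{j-1}$, so $\beta'\,\Pi\,\gamma$. Thus $\Pi$ commutes with $\Sigma_j$.

Now $\Pi\vee\Sigma_j$ belongs to $\mathcal L$ and lies between $\Sigma_j$ and
$\Sigma_{j-1}$, so it is equal to one of them. Let $C\in\Sigma_{j-1}$ meet
$B_i$, so that $B_i\cap C$ is a cell of $\Pi$.
\begin{itemize}
\item If $\Pi\vee\Sigma_j=\Sigma_j$, then $B_i\cap C$ lies in one cell of
$\Sigma_j$.
\item If $\Pi\vee\Sigma_j=\Sigma_{j-1}$ then, by commutativity, $B_i\cap C$
meets every cell of $\Sigma_j$ inside $C$. The intersections are cells of the
uniform partition $\Pi\wedge\Sigma_j$, so have equal size.
\end{itemize}
This proves the claim.

If $\ell_i>1$, then $\Pi_i\wedge\Sigma$ has $\ell_i|\Sigma|>|\Sigma|$ cells, so
$p\mid\ell_i$ by the choice of $\Sigma$. Together with (\ref{e:divide}), this
shows that $J=\{i:\ell_i>1\}$ is the non-empty set $\{i:p\mid n_i\}$, and that
$\delta(D_J(C))\le1/p$ for all $C\in\Sigma$. Proposition~\ref{p:cell} gives
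$\mu>p/Z_\pi$, as required. Finally, if $q_0=\min\pi$, then
\[\frac p{Z_\pi}\ge p\prod_{n=q_0}^p\Bigl(1-\frac1n\Bigr)=q_0-1,\]
so $\mu\ge q_0$.
\end{proof}

Theorem~\ref{t:blocks} follows on taking $\mathcal L$ to consist of all the
partitions invariant under the given transitive group.

In many groups every block is permutable. These are the \emph{OB groups}
of~\cite{abc}. By Proposition~\ref{p:normal}, they include the
\emph{pre-primitive} groups of~\cite{acs}, in which every block is normal.

\begin{cor}
The conclusion of Theorem~\ref{t:blocks} holds for every non-trivial uniform
cover by
\begin{enumerate}
\item orbits of normal subgroups of a finite transitive group;
\item blocks of an OB group, and in particular of a pre-primitive group;
\item classes of equivalence relations which are unions of relations of a given
commutative association scheme;
\item blocks of a finite transitive group whose permutation character is
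multiplicity-free.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (a) and (b) follow from Proposition~\ref{p:normal} and
Theorem~\ref{t:blocks}. In (c), the equivalence relations concerned are uniform,
and they commute because their matrices lie in a commutative algebra. They are
closed under intersection and composition, so Theorem~\ref{t:lattice} applies.
In (d), the orbitals form a commutative association scheme.
\end{proof}

\subsection{A criterion for covers by cosets}

From now on $\Omega$ is a finite group $G$, and $B_i=g_iH_i$. We call a chain of
subgroups $G=G_0\ge G_1\ge\cdots\ge G_t$ \emph{adapted} if
\begin{equation}\label{e:adapted}
(H_i\cap G_{j-1})G_j\in\{G_j,\,G_{j-1}\}\quad\hbox{for all $i$ and $j$.}
\end{equation}
If $x\in B_i$, then $B_i\cap xG_j=x(H_i\cap G_j)$. So the left coset partitions
of such a chain are adapted in the earlier sense, and the local index of $B_i$
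at level $j$ is $|G_j:H_i\cap G_j|$. Note that (\ref{e:adapted}) is automatic at
any step where $G_j$ is normal of prime index in $G_{j-1}$.

In the presence of soluble normal subgroups we cannot make every local index
other than $1$ divisible by $p$, and must be content with less. Let $\ord_p(q)$
be the multiplicative order of $q$ modulo $p$. We call a positive integer
\emph{$p$-restricted} if it is divisible by $p$, or by $q^{\ord_p(q)}$ for some
prime $q\ne p$. The next lemma is \cite[Lemma~4.2]{menon} with the hypothesis of
solubility weakened; the proof is essentially the same.

\begin{lemma}\label{l:fixed}
Let $N$ be a finite group generated by its $p$-elements, $S$ a soluble normal
subgroup, and $Y$ a proper subgroup with $YS=N$. Then $|N:Y|$ is $p$-restricted.
\end{lemma}

\begin{proof}
We may suppose that $p\nmid|N:Y|$. Choose a maximal subgroup $L\ge Y$; it
contains a Sylow $p$-subgroup $P$ of $N$. In the primitive action of $N$ on the
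cosets of $L$, the soluble normal subgroup $S$ is transitive. So the induced
group has a regular elementary abelian normal subgroup $V$, of order
$q^a=|N:L|$, where $q\ne p$. The action of $P$ on the cosets is equivalent to
its action on $V$ by conjugation. This action is non-trivial, since the
conjugates of $P$ generate $N$. Hence $P$ fixes $q^b$ points for some $b<a$, and
$q^a\equiv q^b\pmod p$. Thus $\ord_p(q)\le a$.
\end{proof}

Put $S_p=\sum_{q<p}q^{-\ord_p(q)}$, the sum being over primes. We quote the
following estimate.

\begin{lemma}[Menon {\cite[Lemma~5.2]{menon}}]\label{l:numeric}
If $p$ is prime, $p\ge5$ and $p\ne7$, then
\[\Bigl(S_p+\frac1{p-1}\Bigr)\prod_{q<p}\frac q{q-1}<1,\]
where the product is over primes.
\end{lemma}

We also use the standard fact that cosets of subgroups of coprime indices always
meet. It disposes of the primes $2$ and $3$ in any group, by an argument which
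is known for partitions (see \cite{gs,menon}).

\begin{lemma}\label{l:small}
No finite group has a non-trivial uniform cover by cosets of proper subgroups
whose indices are distinct $\{2,3\}$-numbers.
\end{lemma}

\begin{proof}
Take a counterexample with as few cosets as possible. The $\{2,3\}$-numbers
greater than $1$ have reciprocal sum $2$, so $\sum1/n_i<2$ and the cover is a
partition. Hence $\sum1/n_i=1$, and no two indices are coprime.

If some index is odd, then all are divisible by $3$, and $\sum1/n_i<1$. If all
are even and none is equal to $2$, then $\sum1/n_i<3/2-1/2=1$. So some $H_i$ has
index $2$. The remaining parts then partition the other coset of $H_i$.
Translating them into $H_i$ gives a counterexample with fewer cosets.
\end{proof}

\begin{prop}\label{p:criterion}
Let $g_1H_1,\ldots,g_kH_k$ be a non-trivial uniform cover of a finite group $G$
by cosets of proper subgroups, and $p$ the largest prime dividing an index.
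Suppose that there is an adapted chain ending in a subgroup $N$ such that
$p\nmid|G:N|$ and each $\ell_i=|N:H_i\cap N|$ is either $1$ or $p$-restricted.
Then the conclusions of Theorem~\ref{t:main} hold.
\end{prop}

\begin{proof}
Let $\pi$ consist of all primes up to $p$. By (\ref{e:divide}), each $\ell_i$ is
a $\pi$-number, and $p\mid\ell_i$ whenever $p\mid n_i$. So
$J=\{i:\ell_i>1\}$ is non-empty. Take $\mu$, $C$ and $m_C$ from
Proposition~\ref{p:cell}, and write $D=D_J(C)$. Then
\begin{equation}\label{e:cell}
1\le m_C<\mu Z_\pi\delta(D).
\end{equation}
Since the members of $D$ are $p$-restricted $\pi$-numbers,
\begin{equation}\label{e:thin}
\delta(D)\le\frac1p+\Bigl(1-\frac1p\Bigr)S_p.
\end{equation}

At most $f$ primes $q<p$ have $\ord_p(q)=f$, and each of them satisfies
$q^f\ge\max(p,2^f)$. Hence
\[S_p\le\sum_{f\ge1}\frac f{\max(p,2^f)}=O\bigl((\log p)^2/p\bigr).\]
As $Z_\pi=O(\log p)$ by Mertens' theorem, (\ref{e:cell}) and (\ref{e:thin}) give
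$\mu\ge cp/(\log p)^3$.

It remains to exclude the possibility that the indices are distinct. Suppose
that they are. Then $\mu=1$, and $p\ge5$ by Lemma~\ref{l:small}. If $p\ne7$,
then (\ref{e:thin}) and Lemma~\ref{l:numeric} give $Z_\pi\delta(D)<1$, contrary
to (\ref{e:cell}).

So $p=7$ and $Z_\pi=35/8$. Each member of $D$ is divisible by one of $7$, $8$,
$3^6$ and $5^6$. Put $\epsilon=3^{-6}+5^{-6}<1/500$. Since
$\delta(\{7,8\})=1/4$, we have
\[Z_\pi\delta(D)\le Z_\pi\delta(\{7,8,3^6,5^6\})
\le\frac{35}8\Bigl(\frac14+\epsilon\Bigr)<1.11.\]
Thus $m_C=1$. This means that the sets $B_i\cap C$ with $i\in J$ are disjoint.
Those which are non-empty are cosets of subgroups of $N$ lying in one coset of
$N$, and so no two of their local indices are coprime. There are three cases.
\begin{itemize}
\item If $7\in D$, then all members of $D$ are divisible by $7$, and
$Z_\pi\delta(D)\le5/8$.
\item If $8\in D$, then all members of $D$ are even. So
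$\delta(D)\le\delta(\{8,14\})+\epsilon=5/28+\epsilon$, and
$Z_\pi\delta(D)<0.8$.
\item Otherwise, neither $7$ nor $8$ is divisible by a member of $D$. By
Lemma~\ref{l:density}(a), $Z_\pi\delta(D)<1.11-1/7-1/8<0.85$.
\end{itemize}
Each case contradicts (\ref{e:cell}).
\end{proof}

\subsection{Soluble extensions}

We can now prove the main theorem. For a finite group $X$, we write $O^{p'}(X)$
for the subgroup generated by its $p$-elements. This is a normal subgroup of
index prime to $p$, and a surjective homomorphism $X\to Y$ maps it onto
$O^{p'}(Y)$.

\paragraph{Proof of Theorem~\ref{t:main}}
We may discard the cosets equal to $G$. We may also factor out the normal core
of $\bigcap H_i$, since this preserves the indices and each of the hypotheses
(a)--(c). So assume that $G$ is finite and all the $H_i$ are proper. We construct
the chain required by Proposition~\ref{p:criterion}.

First suppose that (c) holds. Let $X$ be the intersection of the normal cores of
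those $H_i$ with $p\nmid n_i$ (with $X=G$ if there are none). Then $G/X$ is
soluble. Define $N$ by $N/X=O^{p'}(G/X)$. A composition series from $G$ to $N$
has factors of prime order, so is adapted. If $p\mid n_i$, then $p\mid\ell_i$ by
(\ref{e:divide}). If $p\nmid n_i$, then $H_i\ge X$, and Lemma~\ref{l:fixed},
applied to the soluble group $N/X$, shows that $\ell_i$ is $1$ or
$p$-restricted. This deals with (c).

We treat (a) and (b) together, putting $K=R$ in case (b). Let $\mathcal M$ be
the set of all subgroups containing $K$ in case (a), and the set of all
subnormal subgroups containing $K$ in case (b). In both cases $\mathcal M$ is
closed under intersection and contains each $H_iR$. Choose $M\in\mathcal M$
minimal subject to $p\nmid|G:M|$, and put $N=O^{p'}(M)$. Our chain will pass
through
\[G\ge M\ge RN\ge N.\]

\emph{From $G$ to $M$.} Take an unrefinable chain $G=G_0>\cdots>G_s=M$ in
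$\mathcal M$. All its terms contain $R$, so Dedekind's law gives
\[(H_i\cap G_{j-1})G_j=(H_iR\cap G_{j-1})G_j=(H_iR)G_j\cap G_{j-1}.\]
In case (a), $(H_iR)G_j$ is a subgroup and $G_j$ is maximal in $G_{j-1}$, so
(\ref{e:adapted}) holds. In case (b), $G_j$ is a maximal normal subgroup of
$G_{j-1}$. The image of $H_iR\cap G_{j-1}$ in the simple group $G_{j-1}/G_j$ is
subnormal, so (\ref{e:adapted}) holds again.

\emph{From $M$ to $RN$.} The subgroup $KN$ belongs to $\mathcal M$ (in case (b)
it is normal in $M$), and its index in $G$ is prime to $p$. By minimality,
$KN=M$. Now $(H_i\cap M)R=H_iR\cap M$ contains $K$, and so
\[(H_i\cap M)RN=M\quad\hbox{for every }i.\]
Thus the single step from $M$ to $RN$ satisfies (\ref{e:adapted}), whatever the
structure of $M/RN$.

\emph{From $RN$ to $N$.} The quotient $RN/N$ is soluble, so we can complete the
chain by normal steps of prime index.

We have an adapted chain ending in $N$, and $p\nmid|G:N|$. If $p\mid n_i$, then
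$p\mid\ell_i$. So suppose that $p\nmid n_i$, and put $H=H_i\cap M$. By
(\ref{e:divide}), applied to the chain from $G$ to $M$, the index $|M:H|$
divides $n_i$. Hence $HR=H_iR\cap M$ is a member of $\mathcal M$ of index prime
to $p$, and minimality gives $HR=M$.

So $H$ maps onto $M/R$, and therefore $O^{p'}(H)R=NR$. Since
$O^{p'}(H)\le H_i\cap N$, Dedekind's law gives
\[N=(H_i\cap N)(R\cap N).\]
Lemma~\ref{l:fixed}, with $S=R\cap N$, now shows that $\ell_i$ is $1$ or
$p$-restricted. Proposition~\ref{p:criterion} completes the proof.
\qquad$\Box$

\medskip

In terms of permutation groups, we have the following consequence.

\begin{cor}\label{c:extension}
Let $G$ be transitive on the finite set $\Omega$, and let $R$ be a soluble normal
subgroup. If the group induced by $G$ on the set of $R$-orbits is an OB group,
then every non-trivial uniform cover of $\Omega$ by blocks contains two blocks
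of the same size.
\end{cor}

\begin{proof}
The blocks pull back to cosets of subgroups $H_i\ge G_\alpha$. The hypothesis
says that any two subgroups containing $K=G_\alpha R$ permute, so
Theorem~\ref{t:main}(a) applies.
\end{proof}

\paragraph{Example} It is shown in~\cite{acs} that the following groups are
pre-primitive: the holomorph of any finite group; the direct product of two
primitive groups; and the imprimitive wreath product of two pre-primitive
groups. So the group induced on the $R$-orbits in Corollary~\ref{c:extension}
may be any of these, or an iterated wreath product of them. Thus $G$ may have
any prescribed non-abelian composition factors, with any multiplicities. Nothing
is assumed about the way in which the blocks meet the orbits of $R$.

\section{Arbitrary cosets}

If $G$ is a finite soluble group, a composition series is adapted to every
family of cosets. Its last cells are single points, so Lemma~\ref{l:average}
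becomes
\begin{equation}\label{e:union}
|g_1H_1\cup\cdots\cup g_kH_k|\ge|G|\,\delta(\{n_1,\ldots,n_k\}).
\end{equation}
This is the inequality of Sun \cite[Theorem~3.1]{sun} on which Menon's proof
rests. One might hope to reach the full conjecture by proving it for further
groups. However, there are no others for which it holds.

\begin{prop}
A finite group satisfies {\rm(\ref{e:union})} for every family of cosets if and
only if it is soluble.
\end{prop}

\begin{proof}
Let $G$ be insoluble. By a theorem of Thompson \cite[Corollary~3]{thompson}, $G$
contains non-identity elements $x,y,z$, of pairwise coprime orders $a,b,d$, with
$xyz=1$. Each of the three distinct elements $1$, $x$, $xy$ lies in two of the
cosets $\langle x\rangle$, $x\langle y\rangle$, $\langle z\rangle$. So the union
of these cosets has at most $a+b+d-3$ elements. On the other hand, any two of
their indices have least common multiple $|G|$. By inclusion and exclusion, the
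right side of (\ref{e:union}) is $a+b+d-2$.
\end{proof}

So, in an insoluble group, our density comparison needs some hypothesis on the
relative position of the subgroups. Theorem~\ref{t:lattice} shows that it is
enough for each $H_i$ to permute with every member of the lattice generated by
$H_1,\ldots,H_k$. We have not been able to weaken this to the condition that the
$H_i$ permute with one another, since that condition is not inherited by their
intersections with the terms of a chain.

\paragraph{Problem} Does the Herzog--Sch\"onheim conjecture hold for cosets of
pairwise permuting subgroups?

\end{document}
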